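\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathsf D}
\newcommand{\opL}{\mathcal L}
\newcommand{\opN}{\mathcal N}
\newcommand{\opR}{\mathcal R}
\newcommand{\Dom}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Csol}{C_{\rm sol}}
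\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\enorm}[1]{\lvert\mkern-2mu\lvert\mkern-2mu\lvert#1\rvert\mkern-2mu\rvert\mkern-2mu\rvert}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}

\title{Sharp inf-sup estimates for the Helmholtz equation with uniaxial perfectly matched layers: arbitrary absorption functions and all wavenumbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the inf-sup constant of the Helmholtz equation with a uniaxial perfectly matched layer (UPML) up to a factor that depends only on the dimension $d\ge2$. The absorption function is any nonnegative bounded measurable function in the layer, and the wavenumber $k>0$ and the thickness of the layer are arbitrary. In the energy norm of the stretched coordinates, the reciprocal of the full-space inf-sup constant is comparable to $k\ell+\sec\omega$, where $\ell$ is an absorption length and $\omega$ is the largest stretching angle. Truncation adds one explicit term, which measures the distance from $k^2$ to the spectrum. For a fixed layer this gives the optimal order $(1+k)^{-1}$ for all $k>0$, with no condition of smoothness, monotonicity or small slope. We apply the result to general scatterers and to the continuous interior penalty finite element method (CIP-FEM).
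\end{abstract}

\section{Introduction}\label{sec:intro}
Let $d\ge2$ and $k>0$. This paper concerns the Helmholtz problem
\begin{align}
-\Delta u-k^2u&=f\qquad\text{in }\R^d,\label{eq:helm}\\
\partial_ru-\ii ku&=o\bigl(r^{\frac{1-d}2}\bigr)\qquad\text{as }r=|x|\to\infty,\label{eq:somm}
\end{align}
with physical domain $B_l=(-l,l)^d$. A uniaxial perfectly matched layer \cite{Berenger,ChewWeedon} replaces $\partial_j$ by $\alpha(x_j)^{-1}\partial_j$, where $\alpha=1+(\zeta+\ii)\sigma$ and the absorption function $\sigma\geq0$ vanishes on $(-l,l)$. The stretched equation is posed in $\R^d$, or in $B_L=(-L,L)^d$ with a Dirichlet condition. We denote the corresponding inf-sup constants in the $k$-weighted $H^1$ norm by $\mu_\infty$ and $\mu_L$.

At high wavenumbers the best possible order is $k^{-1}$ \cite{CWM}. For radial layers it was obtained by Li and Wu \cite{LiWu}; see also \cite{GLS}. For uniaxial layers in two dimensions, Chen and Xiang \cite{ChenXiang} proved a lower bound of order $k^{-3/2}$, and Wang and Zheng \cite{WangZheng} reached $k^{-1}$ for piecewise constant $\sigma$. Semiclassical methods give the optimal order for large $k$ when $\sigma$ is $C^\infty$ and constant near the outer boundary \cite{GGGLS}. For such $\sigma$, Averseng, Galkowski, and Spence \cite{AGS} treat black-box scatterers with a polynomially bounded solution operator.

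Two recent papers deal with Lipschitz $\sigma$ for $d=2,3$. Wen and Du \cite{WenDu} proved that $\mu_\infty$ and $\mu_L$ have order $k^{-1}$ for large $k$. They assume that $\sigma'$ is small where $\sigma$ is small and that $\zeta\ge1/\sqrt3$ if $d=3$. For $\mu_L$ they also need a thick outer layer in which $\sigma$ is constant. Li, Wang, and You \cite{LWY} obtained the optimal order of $\mu_L$ for Lipschitz $\sigma$ that is positive and nondecreasing outwards in the layer, and they allow a star-shaped obstacle. Their bound holds for large $k$, and for all $k\ge1$ if unique solvability is assumed. In both papers the constants depend on $\sigma$. Unique solvability of the truncated problem at every wavenumber was proved by Lu, Lai, and Wu \cite{LLW} for two-layer media in the plane. Preasymptotic finite element estimates for uniaxial layers are given in \cite{WangZheng,WenDu,LWY,Galkowski}.

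In this paper $\sigma$ is only bounded and measurable, and we find how the inf-sup constant depends on all the data. Let $\mu_\infty^\alpha$ and $\mu_L^\alpha$ be the inf-sup constants in the energy norm weighted by the moduli of the coefficients. They differ from $\mu_\infty$ and $\mu_L$ by at most a factor $\norm\alpha_{L^\infty}^d$. Theorems \ref{thm:full} and \ref{thm:trunc} state that
\begin{equation}\label{eq:main}
\frac1{\mu_\infty^\alpha}\eqsim k\ell+\sec\omega,\qquad
\frac1{\mu_L^\alpha}\eqsim k\ell+\sec\omega+Q
\end{equation}
for all $k>0$, $\zeta\ge0$, $L>l$ and $\sigma$, \emph{with constants that depend only on $d$}. Here $\omega$ is the largest argument of $\alpha$, and $\ell$ is the largest stretched length of an interval on which $k\int\sigma\le1$. The number $k^2/Q$ is the distance from $k^2$ to the eigenvalues of the truncated operator, which are explicit. In particular, for every fixed $\sigma\not\equiv0$ the truncated problem is uniquely solvable at every $k>0$, and $\mu_L$ has order $(1+k)^{-1}$. Since \eqref{eq:main} is uniform, it also covers absorption functions that depend on $k$ and layers that are one wavelength thick.

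For a fixed layer around a general scatterer, we show that the reciprocal of the inf-sup constant is comparable to the norm of the exact solution operator, provided that this norm is at most $c_0e^{ck}$ (Theorem \ref{thm:scat}). This needs no regularity of $\sigma$ either, but its constants depend on the layer.

The proof never differentiates $\sigma$. The UPML operator is a sum of $d$ commuting one-dimensional operators, each of which is a second derivative along a monotone curve in $\C$. After a rotation, every such curve is a graph with Lipschitz constant at most one. The square function estimates on Lipschitz curves \cite{CMM,Kenig,CJS} therefore hold with absolute constants. Square functions are a known source of equivalent Hilbert norms adapted to an operator \cite{LeMerdy}. We choose one in which a square root of the one-dimensional operator has its numerical range in the sector $-\omega\le\arg\xi\le0$, with no loss of angle. Crouzeix's theorem \cite{Crouzeix,CP} then lets us replace $d-1$ of the operators by complex numbers, which leaves an ordinary differential equation.

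Section \ref{sec:model} formulates the problem and estimates the one-dimensional resolvent. Sections \ref{sec:full} and \ref{sec:trunc} prove the two parts of \eqref{eq:main}. Section \ref{sec:scat} adds a scatterer, and Section \ref{sec:fem} treats the CIP-FEM. Appendix \ref{app:green} contains a Green kernel estimate.

Throughout, the constants implied by $\lesssim$, $\gtrsim$ and $\eqsim$ depend only on $d$. The dependence of constants written as $c$ or $C$ is stated where they occur. We set $\Sigma_\theta=\{re^{-\ii\varphi}:r\ge0,\ 0\le\varphi\le\theta\}$. Roots, powers and logarithms take their principal values.

\section{The UPML problem and preliminaries}\label{sec:model}

\subsection{The uniaxial PML problem}
Let $I=\R$, or $I=(-L,L)$ with $L>l>0$. Set $\Omega=I^d$ and $V=H_0^1(\Omega)$. The following is our only standing hypothesis.

\begin{assumption}\label{ass}
We have $\zeta\ge0$, $\sigma\in L^\infty(I)$, $\sigma\ge0$, and $\sigma=0$ on $(-l,l)$.
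\end{assumption}

With $\alpha=1+(\zeta+\ii)\sigma$ and $\alpha_j=\alpha(x_j)$, define
\[
J=\prod_{j=1}^d\alpha_j,\qquad \mathbf A=\operatorname{diag}(J\alpha_1^{-2},\dots,J\alpha_d^{-2}),\qquad
a(u,v)=\int_\Omega\bigl(\mathbf A\nabla u\cdot\nabla v-k^2Juv\bigr)\dd x.
\]
The form $a$ is bilinear and symmetric. Conjugating $v$ gives the usual sesquilinear form and changes no inf-sup constant. For $F\in V'$, the UPML problem is to find $u\in V$ with
\begin{equation}\label{eq:weak}
a(u,v)=F(v),\qquad v\in V.
\end{equation}
A source $f\in L^2(\Omega)$ corresponds to $F(v)=\int_\Omega Jfv\dd x$.

Besides $\enorm v^2=\norm{\nabla v}_{L^2}^2+k^2\norm v_{L^2}^2$, we use the weighted norms
\[
\norm v^2=\int_\Omega|J||v|^2\dd x,\qquad
\enorm v_\alpha^2=\sum_{j=1}^d\int_\Omega|A_{jj}||\partial_jv|^2\dd x+k^2\norm v^2,
\]
for which $|a(u,v)|\le\enorm u_\alpha\enorm v_\alpha$. Let
\[
\mu=\inf_{0\ne u\in V}\sup_{0\ne v\in V}\frac{|a(u,v)|}{\enorm u\,\enorm v},\qquad
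\mu^\alpha=\inf_{0\ne u\in V}\sup_{0\ne v\in V}\frac{|a(u,v)|}{\enorm u_\alpha\enorm v_\alpha}.
\]
A subscript $\infty$ or $L$ indicates the domain. With $M=\norm\alpha_{L^\infty}$ we have $M^{-1}\enorm v^2\le\enorm v_\alpha^2\le M^d\enorm v^2$, and hence
\begin{equation}\label{eq:convert}
M^{-1}\mu^\alpha\le\mu\le M^d\mu^\alpha .
\end{equation}
The stretching angle and the absorption length are
\begin{equation}\label{eq:ell}
\omega=\operatorname*{ess\,sup}_I\,\arg\alpha<\frac\pi2,\qquad
\ell=\sup\Bigl\{\int_{I'}|\alpha|\dd x:\ I'\subset I\text{ an interval},\ k\int_{I'}\sigma\dd x\le1\Bigr\}.
\end{equation}
Since $\Rea\alpha\ge1$, we have $\sec\omega\le M$.

\subsection{Decomposition of the UPML operator}
In the proofs of Sections \ref{sec:model}--\ref{sec:trunc} we use the arc length $s=\int|\alpha|\dd x$ in each variable, and we keep the names $I$ and $\Omega$. This change of variables is bi-Lipschitz and turns $\norm\cdot$ into the ordinary $L^2$ norm. Put
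\[
\tau=\frac\alpha{|\alpha|},\qquad z(s)=\int_0^s\tau,\qquad \D=-\ii\tau^{-1}\frac{\mathrm d}{\mathrm ds},\qquad
\pair{u,v}=\int uv\prod_j\tau(s_j)\dd s .
\]
An operator with subscript $j$ acts in the variable $s_j$; thus $\D_j=-\ii\alpha_j^{-1}\partial_{x_j}$. We have
\[
a(u,v)=-\sum_j\pair{\D_ju,\D_jv}-k^2\pair{u,v},\qquad \enorm v_\alpha^2=\sum_j\norm{\D_jv}^2+k^2\norm v^2 .
\]
In the absence of boundary terms, $\pair{\D_ju,v}=-\pair{u,\D_jv}$. The UPML operator is therefore $\opL-k^2$, where
\[
\opL=\D_1^2+\dots+\D_d^2 .
\]

For $I=\R$ let $X=L^2(\R)$. A bounded interval is handled by reflection, as in \cite{BP,ChenXiang,LLW}. We take $I=(0,|I|)$, extend $\tau$ to an even $2|I|$-periodic function, and set
\[
\T=\R/2|I|\mathbb Z,\qquad X=\Bigl\{v\in L^2(\T):\int_\T v\tau\dd s=0\Bigr\},\qquad Z=z(|I|).
\]
We call this the periodic case; norms and pairings of periodic functions are taken over one period. The space $X$ contains all odd functions.

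In both cases $0\le\arg\tau\le\omega$. So if $r=s-s'\ge0$ and $z(s)-z(s')=h_1+\ii h_2$, then
\begin{equation}\label{eq:chord}
h_1\ge r\cos\omega,\qquad h_2\ge0,\qquad h_1+h_2\ge r,\qquad r/\sqrt2\le|h_1+\ii h_2|\le r .
\end{equation}
The number $h_2$ is the integral of $\sigma\dd x$ over the corresponding interval. Hence
\begin{equation}\label{eq:absorb}
kh_2\ge\lfloor r/\ell\rfloor\quad\text{and}\quad k\ell\ge1\qquad\text{if }I=\R.
\end{equation}
In the periodic case, $v\mapsto v-(2Z)^{-1}\int_\T v\tau\dd s$ is a projection onto $X$. It is symmetric for $\pair{\cdot,\cdot}$ and has norm at most $1+\sqrt2$. Thus in both cases the pairing identifies the Hilbert tensor product $\HH=X^{\otimes d}$ with its dual. We define
\[
\Dom_1=\{v\in X\cap H^1:\D v\in H^1\},
\]
and we let $\Dom\subset\HH$ be the span of the products $v_1(s_1)\cdots v_d(s_d)$ with $v_j\in\Dom_1$.

\subsection{The one-dimensional resolvent}

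\begin{lemma}\label{lem:1d}
Let $\kappa=\kappa'+\ii\kappa''$ with $\kappa',\kappa''>0$. Then $\D^2-\kappa^2:\Dom_1\to X$ has an inverse $R(\kappa)$, and $\Phi(\kappa)=\sum_{m=0}^2|\kappa|^{2-m}\norm{\D^mR(\kappa)}$ satisfies
\begin{alignat}{2}
\Phi(\kappa)&\lesssim|\kappa|/\min\{\kappa',\kappa''\},\label{eq:1da}\\
\Phi(\kappa)&\lesssim\sec\omega&&\quad\text{if }\kappa''\ge\kappa',\label{eq:1db}\\
\Phi(\kappa)&\lesssim(k+|\kappa|)\ell&&\quad\text{if }\kappa'\ge\kappa''\text{ and }I=\R.\label{eq:1dc}
\end{alignat}
\end{lemma}
\begin{proof}
The solutions of the homogeneous equation are the combinations of $e^{\pm\ii\kappa z}$. By \eqref{eq:chord} only the zero solution is bounded, so $\D^2-\kappa^2$ is injective. For $f\in X$ set
\[
R(\kappa)f(s)=\frac\ii{2\kappa}\int_\R E(s,s')f(s')\tau(s')\dd s',\qquad
E(s,s')=e^{\ii\kappa\operatorname{sgn}(s-s')(z(s)-z(s'))}.
\]
The kernel of $\D R(\kappa)$ is $\frac\ii2\operatorname{sgn}(s-s')E(s,s')\tau(s')$, and $\D^2R(\kappa)=1+\kappa^2R(\kappa)$. In the periodic case $R(\kappa)f$ is periodic, and the last identity shows that it lies in $X$. The Schur test, applied to the periodized kernel in that case, gives
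\[
\Phi(\kappa)\lesssim1+|\kappa|\sup_s\int_\R|E(s,s')|\dd s' .
\]
With $r=|s-s'|$ we have $|E|=e^{-\kappa''h_1-\kappa'h_2}$. By \eqref{eq:chord} and \eqref{eq:absorb}, in the three cases of the lemma this is at most
\[
e^{-r\min\{\kappa',\kappa''\}},\qquad e^{-r|\kappa|\cos\omega/\sqrt2},\qquad e^{-|\kappa|\lfloor r/\ell\rfloor/(\sqrt2k)},
\]
respectively. The integral of the last function over $r>0$ is at most $\ell(1+\sqrt2k/|\kappa|)$. The three bounds follow.
\end{proof}

\begin{lemma}\label{lem:1dhigh}
Let $0<\delta\le k^2$, $\lambda\in\Sigma_{2\omega}$ and $\kappa=(k^2+\ii\delta-\lambda)^{1/2}$. If $|\kappa|\ge2k$, then $\Phi(\kappa)\lesssim\sec\omega$. If $I=\R$, then $\Phi(\kappa)\lesssim k\ell+\sec\omega$ with no restriction on $|\kappa|$.
\end{lemma}
\begin{proof}
We have $\Ima\kappa^2\ge\delta$, so Lemma \ref{lem:1d} applies. By \eqref{eq:1db} we may suppose that $\arg\kappa^2\le\pi/2$. If $|\kappa|\ge2k$, then $|\lambda|\ge k^2$, and
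\[
\Rea(e^{\ii\omega}\kappa^2)\le(k^2-|\lambda|)\cos\omega\le0 .
\]
Hence $\arg\kappa^2\ge\pi/2-\omega$ and $2\kappa'\kappa''\ge|\kappa|^2\cos\omega$. Now \eqref{eq:1da} gives the first assertion. For $|\kappa|\le2k$ and $I=\R$, use \eqref{eq:1dc}.
\end{proof}

\section{Sharp inf-sup estimates in the full space}\label{sec:full}
We first reduce estimates for $\opL$ to the bounds just proved. The reduction covers the periodic case too, for use in Section \ref{sec:trunc}.

\subsection{Preliminary estimates}
We need two published results. The first is the operator form of the theorems of Coifman, McIntosh, and Meyer \cite{CMM} and of Kenig \cite{Kenig}. See \cite{CJS}, and, for this formulation, \cite[Theorems 2.7 and 3.1(iii), Consequence 3.2]{AKM}.

\begin{theorem}\label{thm:cmm}
Let $b$ be measurable on $\R$ with $|b|=1$ and $|\arg b|\le\pi/4$. Let $T=-\ii b^{-1}\frac{\mathrm d}{\mathrm ds}$ have domain $H^1(\R)$. Then $T$ is bisectorial of angle $\pi/4$. Its spectral projections $P_\pm$ for the right and left sectors are bounded on $L^2(\R)$ and commute with $T$, and $P_++P_-=1$. The operator $[T]=(P_+-P_-)T$ is sectorial of angle $\pi/4$, and
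\[
\int_0^\infty\norm{[T]e^{-t[T]}v}^2\,t\dd t\eqsim\norm v^2,\qquad v\in L^2(\R).
\]
All the bounds are independent of $b$.
\end{theorem}

The second is the completely bounded form of Crouzeix's theorem \cite{Crouzeix,CP}.

\begin{theorem}\label{thm:crouzeix}
Let $B$ be a bounded operator on a Hilbert space, with numerical range $W$. For every polynomial $F(\xi)=\sum_nF_n\xi^n$ with matrix coefficients of any size,
\[
\Bigl\lVert\sum_nF_n\otimes B^n\Bigr\rVert\le(1+\sqrt2)\sup_{\xi\in W}\norm{F(\xi)}.
\]
\end{theorem}

By compression to finite-dimensional subspaces, the same inequality holds when the $F_n$ are bounded operators on a Hilbert space.

In the next lemma $\D$ acts on $L^2(\R)$, whether or not $\tau$ is periodic. We apply Theorem \ref{thm:cmm} with $b=e^{-\ii\pi/4}\tau$, so that $T=e^{\ii\pi/4}\D$, and we set
\[
\Lambda=e^{-\ii\pi/4}[T]=(P_+-P_-)\D .
\]
Then $\Lambda^2=\D^2$ and $\D=(P_+-P_-)\Lambda$.

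\begin{lemma}\label{lem:norm}
There is an inner product $(\cdot,\cdot)_*$ on $L^2(\R)$ such that $\norm v_*\eqsim\norm v$ and $(\Lambda v,v)_*\in\Sigma_\omega$ for all $v\in H^1(\R)$.
\end{lemma}
\begin{proof}
Let $U_\pm(\cdot,t)=[T]e^{-t[T]}P_\pm v$ and define
\[
\norm v_*^2=\sum_\pm\int_0^\infty\!\!\int_\R|U_\pm|^2\Rea b\dd s\;t\dd t .
\]
This norm comes from an inner product. It is equivalent to $\norm v$ by Theorem \ref{thm:cmm}, since $\Rea b\ge1/\sqrt2$.

Let $v\in H^1$ and $q_\pm=([T]U_\pm)\overline{U_\pm}$. From $\partial_tU_\pm=-[T]U_\pm$ and $\partial_sU_\pm=\pm\ii b[T]U_\pm$ we get
\[
\partial_t|U_\pm|^2=-2\Rea q_\pm,\qquad \partial_s|U_\pm|^2=\mp2\Ima(bq_\pm).
\]
Any two complex numbers satisfy $(\Rea b)q=\bar b\Rea q+\ii\Ima(bq)$. Therefore
\[
(\Rea b)q_\pm=-\tfrac12\bar b\,\partial_t|U_\pm|^2\mp\tfrac\ii2\partial_s|U_\pm|^2 .
\]
The last term has integral zero in $s$, because $U_\pm(\cdot,t)\in H^1(\R)$. We multiply by $t$ and integrate by parts in $t$. There are no boundary terms, since $\norm{U_\pm(\cdot,t)}\lesssim\min\{\norm{v'},\norm v/t\}$. As $e^{-\ii\pi/4}\bar b=\bar\tau$, the result is
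\begin{equation}\label{eq:key}
(\Lambda v,v)_*=\frac12\sum_\pm\int_0^\infty\!\!\int_\R\overline{\tau(s)}\,|U_\pm|^2\dd s\dd t .
\end{equation}
The values of $\bar\tau$ lie in the closed convex cone $\Sigma_\omega$, and so does this integral.
\end{proof}

To apply Theorem \ref{thm:crouzeix} we use the bounded operators
\[
\Lambda^\varepsilon=\varepsilon+\Lambda(1+\varepsilon\Lambda)^{-1},\qquad\varepsilon>0 .
\]
If $v=(1+\varepsilon\Lambda)g$, then $(\Lambda^\varepsilon v,v)_*=\varepsilon\norm v_*^2+(\Lambda g,g)_*+\varepsilon\norm{\Lambda g}_*^2$. Hence the closure $W_\varepsilon$ of the numerical range of $\Lambda^\varepsilon$ for $(\cdot,\cdot)_*$ is a compact convex subset of $\Sigma_\omega\setminus\{0\}$. Also, $(1+\varepsilon\Lambda)^{-1}$ is a contraction for $\norm\cdot_*$ and tends strongly to the identity. So as $\varepsilon\to0$,
\begin{equation}\label{eq:yosida}
\Lambda^\varepsilon v\to\Lambda v,\qquad(\Lambda^\varepsilon)^2v\to\D^2v\qquad\text{whenever }v,\D v\in H^1(\R).
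\end{equation}

Let $Y$ be a Hilbert space and $n\le d$. Let $F$ be holomorphic near $W_\varepsilon^n$, with values in the bounded operators on $Y$. Substituting $\Lambda_j^\varepsilon$ for $\xi_j$ defines an operator $F(\Lambda^\varepsilon)$ on $Y\otimes L^2(\R^n)$. The map $F\mapsto F(\Lambda^\varepsilon)$ is multiplicative, and
\begin{equation}\label{eq:calculus}
\norm{F(\Lambda^\varepsilon)}\lesssim\sup_{\xi\in W_\varepsilon^n}\norm{F(\xi)} .
\end{equation}
Indeed, for polynomials we give each factor $L^2(\R)$ the norm $\norm\cdot_*$ and apply Theorem \ref{thm:crouzeix} to one variable at a time. A general $F$ is a uniform limit of polynomials on $W_\varepsilon^n$, by the Cauchy formula and Runge's theorem.

Estimates pass from the line to the periodic case through the following maps.

\begin{lemma}\label{lem:transfer}
In the periodic case there are linear maps $E_r:L^2(\T)\to L^2(\R)$, $r\ge|I|$, with $\norm{E_rv}\eqsim\norm v$. If $v\in\Dom_1$, then $E_rv$ and $\D E_rv$ lie in $H^1(\R)$, and $\norm{\D^mE_rv-E_r\D^mv}\to0$ as $r\to\infty$ for $m=1,2$.
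\end{lemma}
\begin{proof}
Let $\chi_r=r/(z-re^{3\pi\ii/4})$ and $E_rv=(|I|/r)^{1/2}\chi_rv$. The point $z(s)$ lies in the closed first or third quadrant. Hence \eqref{eq:chord} gives $|\chi_r|\eqsim(1+|s|/r)^{-1}$ and $|\D^m\chi_r|\lesssim r^{-m}|\chi_r|$. In particular $\sum_{n\in\mathbb Z}|\chi_r(s+2n|I|)|^2\eqsim r/|I|$, which is the norm equivalence. The rest follows from the Leibniz rule for $\D$.
\end{proof}

The norm equivalence holds for vector-valued functions as well, so $E_r$ may be applied in any set of variables.

\begin{proposition}\label{prop:reduce}
Let $\Ima w>0$, and let $\opN:\Dom_1\to X$ be bounded for the graph norm of $\D^2$. For $u\in\Dom$ and $1\le j,m\le d$,
\begin{gather}
\norm{\opN_ju}\lesssim\sup_{\lambda\in\Sigma_{2\omega}}\norm{\opN R(\sqrt{w-\lambda})}\;\norm{(\opL-w)u},\label{eq:reduce}\\
k\norm{\D_ju}+\norm{\D_j\D_mu}\lesssim k^2\norm u+\norm{\D_j^2u}+\norm{\D_m^2u}.\label{eq:mixed}
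\end{gather}
\end{proposition}
\begin{proof}
First let the variables other than $s_j$ range over $\R$, and take $Y=X$ for the variable $s_j$. For $\xi=(\xi_n)_{n\ne j}\in W_\varepsilon^{d-1}$ the sum $\sum_{n\ne j}\xi_n^2$ lies in $\Sigma_{2\omega}$. Put
\[
\kappa_j=\Bigl(w-\sum_{n\ne j}\xi_n^2\Bigr)^{1/2}.
\]
Let $B=(\D^2-\ii)^{-1}$, and let $g$ be a scalar function holomorphic near $W_\varepsilon^{d-1}$. Then
\[
g\,\opN B=\bigl(g\,\opN R(\kappa_j)\bigr)\bigl((\D^2-\kappa_j^2)B\bigr),
\]
and both factors are holomorphic with bounded operators as values. We substitute $\Lambda^\varepsilon$ and apply the identity to $(\D_j^2-\ii)u$. By \eqref{eq:calculus},
\begin{equation}\label{eq:reduce-eps}
\norm{g(\Lambda^\varepsilon)\opN_ju}\lesssim\sup_{W_\varepsilon^{d-1}}\bigl(|g|\,\norm{\opN R(\kappa_j)}\bigr)\,
\Bigl\lVert\Bigl(\D_j^2+\sum_{n\ne j}(\Lambda_n^\varepsilon)^2-w\Bigr)u\Bigr\rVert .
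\end{equation}
Taking $g=1$ and using \eqref{eq:yosida} gives \eqref{eq:reduce}. In the periodic case we apply this inequality to the image of $u$ under $E_r$ in the variables other than $s_j$, and let $r\to\infty$.

The bound for $k\norm{\D_ju}$ follows from \eqref{eq:1da} with $\kappa^2=\ii k^2$. For $j\ne m$ and $\xi_j,\xi_m\in W_\varepsilon$,
\[
\xi_j\xi_m=\frac{\xi_m}{\xi_j+\xi_m}\,\xi_j^2+\frac{\xi_j}{\xi_j+\xi_m}\,\xi_m^2 .
\]
Both fractions have modulus at most one, because $\xi_j$ and $\xi_m$ lie in the same quadrant. On the line, \eqref{eq:calculus} and \eqref{eq:yosida} now give
\[
\norm{\D_j\D_mu}\lesssim\norm{\Lambda_j\Lambda_mu}\lesssim\norm{\D_j^2u}+\norm{\D_m^2u}.
\]
Lemma \ref{lem:transfer} carries this to the periodic case.
\end{proof}

The next lemma turns an a priori estimate on $\Dom$ into an inf-sup estimate. It uses no coercivity of $\mathbf A$, which is why $\zeta$ and $d$ are unrestricted.

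\begin{lemma}\label{lem:solve}
Suppose that
\begin{equation}\label{eq:apriori}
k^2\norm u+\sum_j\norm{\D_j^2u}\le K\norm{(\opL-k^2)u},\qquad u\in\Dom .
\end{equation}
Then \eqref{eq:weak} has a unique solution for every $F\in V'$, and $1/\mu^\alpha\lesssim K$. For a source $f\in L^2(\Omega)$ the solution satisfies $\D_ju\in H^1(\Omega)$ and
\begin{equation}\label{eq:regular}
k^2\norm u+k\sum_j\norm{\D_ju}+\sum_{j,m}\norm{\D_j\D_mu}\lesssim K\norm f .
\end{equation}
\end{lemma}
\begin{proof}
We show first that $(\opL-k^2)\Dom$ is dense in $\HH$. The operator $\mathbf B=\prod_j(\D_j^2-\ii)^{-1}$ is injective on $\HH$ and maps elementary tensors into $\Dom$. The operator $\mathbf P=(\opL-k^2)\mathbf B$ is bounded on $\HH$ and symmetric for $\pair{\cdot,\cdot}$. By \eqref{eq:apriori} and density, $k^2\norm{\mathbf Bg}\le K\norm{\mathbf Pg}$ for all $g\in\HH$. If $g$ annihilates $(\opL-k^2)\Dom$, then $\mathbf Pg=0$ by symmetry. Thus $\mathbf Bg=0$, and $g=0$.

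The inverse of $\opL-k^2$ therefore extends to a bounded operator $\opR$ on $\HH$. By \eqref{eq:apriori} and \eqref{eq:mixed}, $u=\opR f$ satisfies \eqref{eq:regular}. On $\R^d$ or $\T^d$, respectively, we have
\begin{equation}\label{eq:Rweak}
a(\opR f,v)=\pair{f,v},\qquad a(\D_j\opR f,v)=-\pair{f,\D_jv},\qquad v\in H^1 .
\end{equation}
These identities follow by integration by parts when $\opR f\in\Dom$, and by continuity in general.

Now let $F\in V'$ have norm one with respect to $\enorm\cdot_\alpha$. By the Riesz theorem,
\[
F(v)=k\pair{f_0,v}-\sum_{j=1}^d\pair{f_j,\D_jv},\qquad\sum_{j=0}^d\norm{f_j}^2=1 .
\]
If $I$ is bounded, extend $f_0$ oddly in all variables. For $j\geq1$ extend $f_j$ evenly in $s_j$ and oddly in the other variables, and then project it onto $X$ in the variable $s_j$. The projection subtracts a function independent of $s_j$, so it does not change $F$. In both cases we now have $f_j\in\HH$ and $\norm{f_j}\lesssim1$. Set
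\[
u=k\opR f_0+\sum_{j=1}^d\D_j\opR f_j .
\]
Then $\enorm u_\alpha\lesssim K$ by \eqref{eq:regular}. In the periodic case $\opR$ commutes with the reflections $s_j\mapsto-s_j$. Hence $u$ is odd in each variable, and its restriction to $\Omega$ belongs to $V$. By \eqref{eq:Rweak}, with test functions extended oddly in the periodic case, $u$ solves \eqref{eq:weak}. For a source $f$ the same argument gives the solution $\opR f$.

Finally, $a$ is symmetric, so solvability for every $F$ implies uniqueness. The bound on $u$ is then the inequality $1/\mu^\alpha\lesssim K$.
\end{proof}

Two families of test functions give the opposite inequality. The first is a version of the localized plane wave in \cite{CWM}.

\begin{lemma}\label{lem:test}
For both choices of $I$ we have $\mu^\alpha\lesssim(k\ell)^{-1}$ and $\mu^\alpha\le\cos\omega$.
\end{lemma}
\begin{proof}
Since $\mu^\alpha\le1$, for the first bound we may assume $k\ell\ge1$. Let $(t_0,t_1)\subset I$ be an interval of finite length $r\ge1/k$ that is admissible in \eqref{eq:ell}. Set $\phi=(z-z(t_0))^2(z-z(t_1))^2$ on this interval and $\phi=0$ elsewhere. Then $\phi,\D\phi\in H^1$. By \eqref{eq:chord}, $\norm{\D^m\phi}\lesssim r^{-m}\norm\phi$ for $m=1,2$. Let
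\[
\psi=\prod_j\phi(s_j),\qquad u=e^{\ii k(z(s_1)-z(t_0))}\psi .
\]
On the support of $\psi$ the exponential has modulus between $e^{-1}$ and $1$. Therefore
\begin{equation}\label{eq:quasimode}
\norm{(\opL-k^2)u}\le\norm{(2k\D_1+\opL)\psi}\lesssim\frac kr\norm u .
\end{equation}
Thus $|a(u,v)|\lesssim(kr)^{-1}\enorm u_\alpha\enorm v_\alpha$ for all $v\in V$. Letting $r\to\ell$ proves the first bound.

For the second, choose $s^0\in\Omega$ whose first coordinate is a Lebesgue point of $\tau$, with value $e^{\ii\theta}$, and whose other coordinates lie in the physical interval. In the variables $s$, the principal coefficient of $a$ has the Lebesgue value
\[
\mathbf A^0=\operatorname{diag}(e^{-\ii\theta},e^{\ii\theta},\dots,e^{\ii\theta})
\]
at $s^0$. Take $u=\varphi((s-s^0)/\varepsilon)$ with $0\ne\varphi\in C_c^\infty(\R^d)$. As $\varepsilon\to0$, the mass term and the error from freezing the coefficient are $o(1)\enorm u_\alpha\enorm v_\alpha$, uniformly in $v$. The Plancherel theorem gives
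\[
\mu^\alpha\le\frac{\norm{\,|\xi|^{-1}(\mathbf A^0\xi\cdot\xi)\widehat\varphi\,}_{L^2}}{\norm{\,|\xi|\widehat\varphi\,}_{L^2}} .
\]
By density this holds for all nonzero $\varphi\in H^1(\R^d)$. Concentrating $\widehat\varphi$ at $(1,1,0,\dots,0)$ yields $\mu^\alpha\le\cos\theta$, and $\theta$ can be taken arbitrarily close to $\omega$.
\end{proof}

\subsection{Wavenumber-explicit stability of the UPML problem}

\begin{theorem}\label{thm:L2}
Let $I=\R$ and $\ell<\infty$. For all $u\in\Dom$ and $1\le j\le d$,
\begin{equation}\label{eq:L2}
\norm u\lesssim\frac\ell k\norm{(\opL-k^2)u},\qquad
\norm{\D_j^2u}\lesssim(k\ell+\sec\omega)\norm{(\opL-k^2)u}.
\end{equation}
\end{theorem}
\begin{proof}
Let $0<\delta\le k^2$ and $w=k^2+\ii\delta$. The second inequality follows from \eqref{eq:reduce} with $\opN=\D^2$ and Lemma \ref{lem:1dhigh}, on letting $\delta\to0$.

For the first inequality we construct a holomorphic partition of unity that selects a direction of propagation. Let $N\ge1$ and $w_0=k^2/(2d)+\ii\delta/2$. For $\xi\in W_\varepsilon^d$ put
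\[
p=\sum_j\xi_j^2-w,\qquad\kappa_j^2=\xi_j^2-p,\qquad
g_j=(\kappa_j^2-w_0)^{\ii N},\qquad\tilde g_j=(\xi_j^2-w_0)^{-\ii N}.
\]
The function $\kappa_j$ is the one in \eqref{eq:reduce-eps}, and it does not depend on $\xi_j$. We have
\[
\Ima p\le-\delta,\qquad\Ima(\kappa_j^2-w_0)\ge\delta/2,\qquad\Ima(\xi_j^2-w_0)\le-\delta/2 .
\]
So $1/p$, $g_j$ and $\tilde g_j$ are holomorphic near $W_\varepsilon^d$, and $|g_j|,|\tilde g_j|\le1$. By telescoping,
\begin{equation}\label{eq:partition}
1=F_0\,p+\sum_j\Bigl(\tilde g_j\prod_{m<j}(1-g_m\tilde g_m)\Bigr)g_j,\qquad F_0=\frac1p\prod_j(1-g_j\tilde g_j).
\end{equation}

We claim that $|F_0|\lesssim Nk^{-2}$. This is clear if $|p|\ge k^2/(8d)$. Otherwise $\Rea\sum_j\xi_j^2\ge3k^2/4$, so $\Rea(\xi_j^2-w_0)\ge k^2/(4d)$ for some $j$. On the segment from $\xi_j^2-w_0$ to $\kappa_j^2-w_0$ the real part is then at least $k^2/(8d)$. Hence $\beta=\log(\kappa_j^2-w_0)-\log(\xi_j^2-w_0)$ satisfies $|\beta|\le8d|p|/k^2$ and $\Ima\beta\ge0$. The claim follows from $|1-g_j\tilde g_j|=|1-e^{\ii N\beta}|\le N|\beta|$.

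Next, if $\Rea\kappa_j^2\ge k^2/(2d)$, then \eqref{eq:1dc} gives $\norm{R(\kappa_j)}\lesssim\ell/k$. If not, then $\arg(\kappa_j^2-w_0)\ge\pi/2$ and $|g_j|\le e^{-N\pi/2}$, while \eqref{eq:1da} gives $\norm{R(\kappa_j)}\lesssim1/\Ima\kappa_j^2\le1/\delta$. In either case
\[
|g_j|\,\norm{R(\kappa_j)}\lesssim\frac\ell k+\frac{e^{-N\pi/2}}\delta .
\]
By \eqref{eq:partition} and \eqref{eq:calculus},
\[
\norm u\lesssim Nk^{-2}\norm{p(\Lambda^\varepsilon)u}+\sum_j\norm{g_j(\Lambda^\varepsilon)u}.
\]
We estimate the sum by \eqref{eq:reduce-eps} with $\opN=1$ and let $\varepsilon\to0$. Since $k\ell\ge1$, we obtain
\[
\norm u\le C_d\Bigl(\frac{N\ell}k+\frac{e^{-N\pi/2}}\delta\Bigr)\bigl(\norm{(\opL-k^2)u}+\delta\norm u\bigr),
\]
where $C_d\ge1$ depends only on $d$. Choose $N$ with $C_de^{-N\pi/2}\le1/4$, and then $\delta=k/(4C_dN\ell)$, which is at most $k^2$. The coefficient of $\norm u$ on the right is at most $1/2$, and the first inequality follows.
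\end{proof}

\begin{theorem}\label{thm:full}
Let $I=\R$, $d\ge2$ and $k>0$. Under Assumption \ref{ass},
\[
\frac1{\mu_\infty^\alpha}\eqsim k\ell+\sec\omega .
\]
Problem \eqref{eq:weak} is uniquely solvable for all $F\in V'$ if and only if $\ell<\infty$. In that case the solutions with $L^2$ sources satisfy \eqref{eq:regular} with $K=k\ell+\sec\omega$, and
\[
\sup_{0\ne f\in L^2}\frac{\norm u}{\norm f}\eqsim\frac\ell k .
\]
\end{theorem}
\begin{proof}
Lemma \ref{lem:test} gives $1/\mu_\infty^\alpha\gtrsim k\ell+\sec\omega$. In particular, $\mu^\alpha_\infty=0$ if $\ell=\infty$. If $\ell<\infty$, then Theorem \ref{thm:L2} and Lemma \ref{lem:solve} give solvability, the reverse inequality and \eqref{eq:regular}. The first estimate in \eqref{eq:L2} shows that $\norm\opR\lesssim\ell/k$, and \eqref{eq:quasimode} shows that $\norm\opR\gtrsim\ell/k$.
\end{proof}

\begin{corollary}\label{cor:full}
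Suppose that $\sigma\ge\sigma_0>0$ outside $(-\bar l,\bar l)$. Then $c\le(1+k)\mu_\infty\le C$ for all $k>0$, where $c,C>0$ depend only on $d$, $l$, $\bar l$, $\sigma_0$ and $M$.
\end{corollary}
\begin{proof}
We have $2l\le\ell\le M(2\bar l+(k\sigma_0)^{-1})$ and $1\le\sec\omega\le M$. Apply Theorem \ref{thm:full} and \eqref{eq:convert}.
\end{proof}

\section{The truncated UPML problem}\label{sec:trunc}
Now let $\Omega=B_L$. In the original variable,
\[
Z=\int_{-L}^L\alpha\dd x,\qquad S:=\Ima Z=\int_{-L}^L\sigma\dd x .
\]
For $n\in\mathbb N^d$, where $\mathbb N=\{1,2,\dots\}$, the function $\prod_j\sin(\pi n_jz(s_j)/Z)$ belongs to $V$. It is an eigenfunction of $\opL$ with eigenvalue $\lambda_n=\pi^2|n|^2/Z^2$. Set
\[
Q=\sup_{n\in\mathbb N^d}\frac{k^2}{|k^2-\lambda_n|}.
\]
The eigenvalues lie on the ray of argument $-2\arg Z$, whose distance from $k^2$ is at least $k^2\sin\arg Z$. Hence
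\begin{equation}\label{eq:Q}
Q\le|Z|/S .
\end{equation}

When $kS>1$ the truncated problem reduces to Theorem \ref{thm:L2}. When $kS\le1$ a wave crosses the whole box with little damping, and we treat the low eigenmodes separately. The scaling $s\mapsto s/|I|$, $k\mapsto k|I|$ preserves $k\ell$, $kS$, $\omega$, $Q$ and the constant in \eqref{eq:apriori}. We may therefore assume $|I|=1$. Put $\nu=1+k$, and define on $\T$
\[
e_n=e^{\ii\pi nz/Z},\qquad \Pi v=\frac1{2Z}\sum_{0<|n|\le2\nu}\pair{v,e_{-n}}e_n .
\]
We have $\D e_n=(\pi n/Z)e_n$ and $\pair{e_n,e_{-m}}=2Z\delta_{nm}$. Thus $\Pi$ is a projection on $X$ that commutes with $\D$.

\begin{lemma}\label{lem:weak}
Let $|I|=1$ and $kS\le1$. With all sums taken over $0<|n|\le2\nu$,
\begin{equation}\label{eq:bessel}
\Bigl\lVert\sum c_ne_n\Bigr\rVert^2\lesssim\sum|c_n|^2,\qquad\sum|\pair{v,e_{-n}}|^2\lesssim\norm v^2 .
\end{equation}
In particular $\norm\Pi\lesssim1$. If $\kappa$ is in the open first quadrant and $|\kappa|\le2\nu$, then
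\begin{equation}\label{eq:highmodes}
\norm{(1-\Pi)R(\kappa)}\lesssim\nu^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $1/\sqrt2\le|Z|\le1$ and $\nu S\le2$. Let $y=z/Z$. This function is odd, with $y(1)=1$ and $y(s+2)=y(s)+2$. Its real part is nondecreasing, because $\Rea(\tau\bar Z)\ge0$. For $0\le s\le1$, both $\Ima z\Rea Z$ and $\Rea z\Ima Z$ lie in $[0,S]$. Together with \eqref{eq:chord}, this gives
\begin{equation}\label{eq:y}
|\Ima y|\le2S\le\frac4\nu,\qquad\Rea\bigl(y(s)-y(s')\bigr)\ge\frac{s-s'}{\sqrt2}-\frac8\nu\quad\text{for }s\ge s'.
\end{equation}

Let $\varphi(\xi)=\sum c_ne^{\ii\pi n\xi}$. We bound $|\varphi(y(s))|^2$ by its mean over the disc of radius $1/\nu$ about $y(s)$. By \eqref{eq:chord}, a given point lies in this disc only for a set of $s$ of measure $\lesssim1/\nu$. Therefore
\[
\int_{-1}^1|\varphi(y(s))|^2\dd s\lesssim\nu\int_{-5/\nu}^{5/\nu}\int_{-2}^2|\varphi(\xi_1+\ii\xi_2)|^2\dd\xi_1\dd\xi_2\lesssim\sum|c_n|^2,
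\]
by the Parseval identity and $|n|\le2\nu$. This is the first inequality in \eqref{eq:bessel}. The second follows by duality.

For $t\in\C\setminus\pi\mathbb Z$, differentiation shows that
\[
(\D-t/Z)^{-1}f(s)=\frac\ii{1-e^{2\ii t}}\int_{s-2}^se^{\ii t(y(s)-y(s'))}f(s')\tau(s')\dd s' .
\]
The poles $t=\pi n$ are simple, and the residue is a multiple of $f\mapsto\pair{f,e_{-n}}e_n$. This map vanishes on $X$ if $n=0$, and $1-\Pi$ annihilates its range if $0<|n|\le2\nu$. So $H(t)=(1-\Pi)(\D-t/Z)^{-1}$, as an operator on $X$, is holomorphic near the disc $|t|\le4\nu$.

Let $|t|=4\nu$ and $\eta=\Ima t>0$. By \eqref{eq:y}, the exponential in the integral has modulus $\lesssim e^{-\eta(s-s')/\sqrt2}$. The Schur test gives
\[
\norm{(\D-t/Z)^{-1}}\lesssim\frac{1-e^{-\sqrt2\eta}}{\eta(1-e^{-2\eta})}\le\frac1\eta .
\]
The reflection $s\mapsto-s$ turns $\D$ into $-\D$, so the bound $1/|\eta|$ holds for $\eta<0$ too. On this circle $|1-t^2/(4\nu)^2|=|\eta|/(2\nu)$. The maximum principle, applied to $(1-t^2/(4\nu)^2)H(t)$, gives $\norm{H(t)}\lesssim1/\nu$ for $|t|\le2\nu$. Since $(1-\Pi)R(\kappa)=H(\kappa Z)H(-\kappa Z)$, we obtain \eqref{eq:highmodes}.
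\end{proof}

\begin{theorem}\label{thm:trunc}
Let $d\ge2$, $L>l$ and $k>0$. Under Assumption \ref{ass},
\[
\frac1{\mu_L^\alpha}\eqsim k\ell+\sec\omega+Q .
\]
If $Q<\infty$, and in particular if $\sigma\not\equiv0$, then \eqref{eq:weak} is uniquely solvable for all $F\in V'$. The solutions with $L^2$ sources satisfy \eqref{eq:regular} with $K=k\ell+\sec\omega+Q$.
\end{theorem}
\begin{proof}
The eigenfunctions give $\mu_L^\alpha\le1/Q$. With Lemma \ref{lem:test}, this proves the lower bound for $1/\mu_L^\alpha$. By Lemma \ref{lem:solve}, it remains to prove \eqref{eq:apriori} with $K\lesssim k\ell+\sec\omega+Q$ when $Q<\infty$.

Suppose that $kS>1$, and consider the periodic function $\tau$ on $\R$. An interval that is admissible for it in \eqref{eq:ell} contains no complete reflected copy of $I$, and so meets at most two copies. Its length is therefore at most $2\ell$. Theorem \ref{thm:L2} gives \eqref{eq:apriori} on $\R^d$ with $K\lesssim k\ell+\sec\omega$. Lemma \ref{lem:transfer}, used in all variables, gives the same estimate on $\T^d$.

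Suppose that $kS\le1$, and normalize $|I|=1$. Let $u\in\Dom$, $f=(\opL-k^2)u$, and $\opN=(1-\Pi)\D^2$. For $\kappa$ as in Lemma \ref{lem:1dhigh} we have $\norm{\opN R(\kappa)}\lesssim\sec\omega$. If $|\kappa|\ge2k$ this follows from that lemma. If $|\kappa|\le2k$ it follows from \eqref{eq:highmodes}, because $\opN R(\kappa)=(1-\Pi)(1+\kappa^2R(\kappa))$. Letting $\kappa\to0$ in \eqref{eq:highmodes} also shows that $\nu^2\norm{(1-\Pi)v}\lesssim\norm{\opN v}$ for $v\in\Dom_1$. Hence \eqref{eq:reduce}, with $w=k^2+\ii\delta$ and $\delta\to0$, yields
\begin{equation}\label{eq:highpart}
\nu^2\norm{(1-\Pi_j)u}\lesssim\norm{(1-\Pi_j)\D_j^2u}\lesssim\sec\omega\,\norm f .
\end{equation}
In the basis $e_{n_1}\otimes\dots\otimes e_{n_d}$, the coefficients of $\Pi_1\cdots\Pi_df$ are those of $\Pi_1\cdots\Pi_du$ multiplied by $\pi^2|n|^2/Z^2-k^2$. No $n_j$ is zero, so \eqref{eq:bessel} gives
\[
\nu^2\norm{\Pi_1\cdots\Pi_du}\lesssim\nu^2k^{-2}Q\norm f\lesssim(1+Q)\norm f .
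\]
For $k\le1$ the last step uses $|\lambda_n-k^2|\ge\pi^2-1$. Since $1-\Pi_1\cdots\Pi_d=\sum_j\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)$, we conclude from \eqref{eq:highpart} that
\[
\nu^2\norm u\lesssim(\sec\omega+Q)\norm f .
\]
Finally, $\norm{\Pi_j\D_j^2u}\lesssim\nu^2\norm u$ by \eqref{eq:bessel}. With \eqref{eq:highpart}, this proves \eqref{eq:apriori} with $K\lesssim\sec\omega+Q$.
\end{proof}

\begin{corollary}\label{cor:trunc}
If $S>0$, then for all $k>0$
\[
M^{-d}(1+kl)\lesssim\frac1{\mu_L}\lesssim M^2\Bigl(1+kL+\frac LS\Bigr).
\]
In particular, for a fixed layer, $(1+k)\mu_L$ lies between two positive constants for all $k>0$.
\end{corollary}
\begin{proof}
Use Theorem \ref{thm:trunc}, \eqref{eq:convert} and \eqref{eq:Q}, together with $2l\le\ell\le2ML$ and $|Z|\le2ML$.
\end{proof}

\begin{remark}
If $L\le2l$, $kl\ge1$ and $kS\ge1$, then $\mu_L$ has order $(kl)^{-1}$ with constants that depend only on $d$ and $M$. This includes a layer of thickness $1/k$ with $\sigma=1$. It also includes the classical scaling $\sigma=\sigma_*/k$, $k\ge1$, for a fixed bounded $\sigma_*$ with $\int\sigma_*\ge1$.
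\end{remark}

\section{The truncated problem with a scatterer}\label{sec:scat}
From here on we use the original variables and take $k\ge1$. The layer is fixed. The constants $c$ and $C$ may depend on the layer and on the scatterer, but not on $k$. In this section we assume
\begin{equation}\label{eq:bothsides}
\int_l^L\sigma\dd x>0,\qquad\int_{-L}^{-l}\sigma\dd x>0 .
\end{equation}

Let $l_0<l$. The scatterer consists of a compact obstacle $\mathcal O\subset B_{l_0}$, possibly empty, and bounded measurable coefficients $\mathbf A_0=\mathbf A_0^{\mathsf T}$ and $n_0$, equal to the identity and to $1$ outside $B_{l_0}$. For a sound-soft obstacle let $V_s=H_0^1(B_L\setminus\mathcal O)$. For a sound-hard obstacle let $V_s$ consist of the functions in $H^1(B_L\setminus\mathcal O)$ that vanish on $\partial B_L$. All these spaces carry the norm $\enorm\cdot$, and $\norm\cdot_{-1}$ denotes the dual norms.

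Let $P:V\to V'$ be the operator of the form $a$ on $B_L$. Let $P_s:V_s\to V_s'$ be the operator obtained on replacing $(\mathbf A,J)$ by $(\mathbf A_0,n_0)$ in $B_{l_0}$, and let $\mu_s$ be its inf-sup constant. We suppose that the exact scattering problem
\[
-\nabla\cdot(\mathbf A_0\nabla u)-k^2n_0u=F\quad\text{in }\R^d\setminus\mathcal O,
\]
with the boundary condition and \eqref{eq:somm}, has a unique weak solution for each $F\in V_s'$ compactly supported in $B_l$. Let $\Csol=\Csol(k)$ be the least constant such that $\enorm u_{B_l\setminus\mathcal O}\le\Csol\norm F_{-1}$ for all such $F$. The functions $e^{\ii kx_1}\varphi$ with $\varphi\in C_c^\infty(B_l\setminus\overline{B_{l_0}})$ show that $\Csol\ge ck$.

\begin{theorem}\label{thm:scat}
Under Assumption \ref{ass} and \eqref{eq:bothsides}, there are $c_0,c,C>0$ with the following property. If $k\ge1$ and $\Csol\le c_0e^{ck}$, then $P_s$ is invertible and
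\[
C^{-1}\Csol\le\mu_s^{-1}\le C\Csol .
\]
Moreover, for $F$ compactly supported in $B_l$, the exact solution $u$ satisfies
\[
\enorm{u-P_s^{-1}F}_{B_l\setminus\mathcal O}\le C\Csol^2e^{-ck}\norm F_{-1}.
\]
\end{theorem}
\begin{proof}
We glue the two solution operators with cutoffs, as is usual in black-box scattering; compare \cite{GLS,AGS}. Corollary \ref{cor:trunc} gives $\norm{P^{-1}}\le Ck$. Choose $\chi_0,\chi_1\in C_c^\infty(B_l)$ with $\chi_0=1$ near $\overline{B_{l_0}}$ and $\chi_1=1$ near $\supp\chi_0$. The commutators $[P,\chi_j]=[-\Delta,\chi_j]$ satisfy
\[
\norm{[P,\chi_j]v}_{-1}\le Ck^{-1}\enorm v_{B_l\setminus\overline{B_{l_0}}} .
\]

First let $F$ be compactly supported in $B_l$, with exact solution $u$. Let $R_0$ be the outgoing solution operator of \eqref{eq:helm}. Then $(1-\chi_1)u=R_0g$, where
\[
g=(1-\chi_1)F-[P,\chi_1]u,\qquad\norm g_{-1}\le Ck^{-1}\Csol\norm F_{-1}.
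\]
By Lemma \ref{lem:images}, $\psi=P^{-1}g-R_0g$ satisfies $\enorm\psi_{B_l}\le C\Csol e^{-ck}\norm F_{-1}$. Define
\[
\mathcal TF=\chi_1u+(1-\chi_0)P^{-1}g\in V_s .
\]
Both $g$ and $R_0g$ vanish near $\supp\chi_0$. Therefore
\begin{equation}\label{eq:glue}
P_s\mathcal TF=F-[P,\chi_0]\psi,\qquad\mathcal TF=u+(1-\chi_0)\psi\quad\text{in }B_l\setminus\mathcal O,
\end{equation}
and $\enorm{\mathcal TF}\le C\Csol\norm F_{-1}$.

For a general $F\in V_s'$, put $v=P^{-1}((1-\chi_1)F)$ and $F_1=\chi_1F+[P,\chi_0]v$. Then $F_1$ is compactly supported in $B_l$, with $\norm{F_1}_{-1}\le C\norm F_{-1}$, and $P_s((1-\chi_0)v)=F-F_1$. So the linear map $\mathcal T_1F=(1-\chi_0)v+\mathcal TF_1$ satisfies
\[
\norm{\mathcal T_1}\le C\Csol,\qquad\norm{P_s\mathcal T_1-1}\le C\Csol e^{-ck}\le Cc_0 .
\]
For small $c_0$, a Neumann series gives a right inverse of $P_s$ with norm at most $C\Csol$. Since $P_s$ is symmetric, it is injective too. Thus $\mu_s^{-1}=\norm{P_s^{-1}}\le C\Csol$.

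For compactly supported $F$, \eqref{eq:glue} now reads
\[
P_s^{-1}F-u=P_s^{-1}[P,\chi_0]\psi+(1-\chi_0)\psi\quad\text{in }B_l\setminus\mathcal O .
\]
This gives the error estimate. Since $\enorm\psi_{B_l}\le C\norm F_{-1}$ and $\mu_s\le C$, it also gives $\Csol\le C\mu_s^{-1}$.
\end{proof}

For a star-shaped sound-soft obstacle in a homogeneous medium, $\Csol\le Ck$ \cite{CWM}. In that case $\mu_s$ has order $k^{-1}$ for large $k$, for every bounded measurable $\sigma$ satisfying Assumption \ref{ass} and \eqref{eq:bothsides}. Unlike Theorem \ref{thm:trunc}, Theorem \ref{thm:scat} does not assert solvability at every wavenumber.

\section{Preasymptotic error analysis of the CIP-FEM}\label{sec:fem}
We return to the problem in $B_L$ without a scatterer, with $d=2,3$ and $k\ge1$. Let $\sigma\not\equiv0$ be Lipschitz on each interval of a finite partition of $(-L,L)$; it may jump at the partition points. The products of these intervals are called cells, and $\norm\cdot_2$ denotes the broken $H^2$ norm over the cells. Since $\partial_jw=\ii\alpha_j\D_jw$, Theorem \ref{thm:trunc} gives full piecewise regularity:
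\begin{equation}\label{eq:H2}
\enorm{P^{-1}g}+k^{-1}\norm{P^{-1}g}_2\le C\norm g_{L^2}.
\end{equation}

For the discrete problem we assume $d\omega<\pi$. This always holds for $d=2$, and it holds for $d=3$ if $\zeta\ge1/\sqrt3$. The arguments of the $A_{jj}$ lie in $[-\omega,(d-1)\omega]$, so $\Rea(e^{-\ii\vartheta}A_{jj})\ge c$ with $\vartheta=(d-2)\omega/2$.

Let $V_h\subset V$ be the continuous piecewise linear space on a shape-regular, quasi-uniform simplicial mesh of size $h$ that resolves the cells. For each interior face $e$, let $h_e$ be its diameter and $\gamma_e$ a penalty parameter. We require $|\gamma_e|\le C$ and $\Rea(e^{-\ii\vartheta}\gamma_e)\ge-\gamma_0$, and we take $\gamma_e=0$ on the boundaries of the cells. Set
\[
b_h(w,v)=\int_{B_L}\mathbf A\nabla w\cdot\nabla v\dd x+\sum_e\gamma_eh_e\int_e\jump{\partial_nw}\jump{\partial_nv},
\]
where $\jump{\partial_nw}$ is the jump of the normal derivative. The CIP-FEM solution $u_h\in V_h$ satisfies
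\[
b_h(u_h,v_h)-k^2\int_{B_L}Ju_hv_h\dd x=\int_{B_L}fv_h\dd x,\qquad v_h\in V_h .
\]

\begin{theorem}\label{thm:fem}
Let $f\in L^2(B_L)$ and $u_L=P^{-1}f$. There are $\gamma_0,c_1,C>0$, independent of $k$, $h$ and $f$, such that for $k\ge1$ and $k^3h^2\le c_1$ the solution $u_h$ exists, is unique, and satisfies
\[
\enorm{u_L-u_h}\le C(kh+k^3h^2)\norm f_{L^2},\qquad\norm{u_L-u_h}_{L^2}\le Ck^2h^2\norm f_{L^2}.
\]
\end{theorem}
\begin{proof}
Given \eqref{eq:H2}, this is the duality argument of \cite{ZhuWu,LiWu,WenDu}. For small $\gamma_0$, the inverse trace inequality gives $|b_h(v_h,\bar v_h)|\ge c\norm{\nabla v_h}_{L^2}^2$ on $V_h$. The form $b_h$ is bounded in the norm
\[
|v|_h^2=\norm{\nabla v}_{L^2}^2+\sum_{\gamma_e\ne0}h_e\norm{\jump{\partial_nv}}_{L^2(e)}^2 .
\]
If $w\in V$ and $\norm w_2<\infty$, then $w$ is continuous and the penalty term vanishes on $w$. Define $w^h\in V_h$ by $b_h(w-w^h,v_h)=0$ for all $v_h\in V_h$. C\'ea's lemma and nodal interpolation give $|w-w^h|_h\le Ch\norm w_2$. The Dirichlet problem for $-\nabla\cdot(\mathbf A\nabla)$ is coercive after rotation by $e^{-\ii\vartheta}$, and it is piecewise $H^2$ regular by \eqref{eq:H2} with $k=1$. So the Aubin--Nitsche argument gives $\norm{w-w^h}_{L^2}\le Ch^2\norm w_2$.

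Let $u_h$ be any discrete solution. Put $e_h=u_L-u_h$ and $w=P^{-1}\bar e_h$. By Galerkin orthogonality, the symmetry of $b_h$, and \eqref{eq:H2},
\begin{align*}
\norm{e_h}_{L^2}^2&=b_h(u_L-u_L^h,w-w^h)-k^2\int_{B_L}Je_h(w-w^h)\dd x\\
&\le Ck^2h^2\norm f_{L^2}\norm{e_h}_{L^2}+Ck^3h^2\norm{e_h}_{L^2}^2 .
\end{align*}
For small $c_1$ this is the $L^2$ estimate. The case $f=0$ gives uniqueness, and hence existence. Finally, $\eta_h=u_h-u_L^h$ satisfies $b_h(\eta_h,\bar\eta_h)=-k^2\int_{B_L}Je_h\bar\eta_h\dd x$ and $\norm{\eta_h}_{L^2}\le Ck^2h^2\norm f_{L^2}$. Thus $\norm{\nabla\eta_h}_{L^2}\le Ck^3h^2\norm f_{L^2}$, and the triangle inequality gives the energy estimate.
\end{proof}

\appendix
\section{The stretched Green kernel}\label{app:green}
We use the notation of Section \ref{sec:scat}. The representation by images below follows the idea of \cite{LLW}.

\begin{lemma}\label{lem:images}
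Under \eqref{eq:bothsides} there are $c,C>0$ such that, for $k\ge1$ and every $g\in V'$ compactly supported in $B_l$,
\[
\enorm{P^{-1}g-R_0g}_{B_l}\le Ce^{-ck}\norm g_{-1}.
\]
\end{lemma}
\begin{proof}
By mollification we may take $g\in C_c^\infty(B_l)$. Extend $\sigma$ to $\R$ by repeated even reflection at $\pm L$, and put $\widetilde x_j=\int_0^{x_j}\alpha$. For $x\in\R^d$ and $y\in\overline{B_l}$ with $x\ne y$, write $\widetilde x-y=p+\ii q$ with $p,q\in\R^d$. Set
\[
\rho=\Bigl(\sum_j(\widetilde x_j-y_j)^2\Bigr)^{1/2},\qquad
G(x,y)=\frac\ii4\Bigl(\frac k{2\pi\rho}\Bigr)^{d/2-1}H^{(1)}_{d/2-1}(k\rho).
\]
Each square in the sum has argument in $[0,2\omega]$. Hence $p_jq_j\ge0$, $0\le\arg\rho\le\omega$, and $|\rho|^2\ge|\widetilde x-y|^2\cos\omega$. Moreover,
\[
2(\Rea\rho)^2=|\rho^2|+\Rea\rho^2\le2|p|^2,\qquad\Rea\rho\,\Ima\rho=p\cdot q .
\]
This gives the known inequality $\Ima\rho\ge p\cdot q/|p|$; see \cite{ChenXiang,AGS}.

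The function $U(x)=\int G(x,y)g(y)\dd y$ equals $R_0g$ in $B_l$. Near any point outside $\supp g$, it is the composition of the Lipschitz map $x\mapsto\widetilde x$ with a holomorphic solution of the homogeneous Helmholtz equation. By the chain rule, $-\nabla\cdot(\mathbf A\nabla U)-k^2JU=g$ weakly in $\R^d$.

For $n\in\mathbb Z^d$ let $x^n$ be the point with coordinates $(-1)^{n_j}x_j+2Ln_j$. If $x\in\overline{B_L}$ and $y\in\overline{B_l}$, the interval between $y_j$ and $x_j^n$ contains at least $|n_j|$ copies of one or the other of the two layers. For the pair $(x^n,y)$ with $n\ne0$, condition \eqref{eq:bothsides} therefore gives $|p_j|,|q_j|\ge c|n_j|$, while $|p|\le C|n|$. Thus $\Ima\rho\ge c|n|$. By the large-argument bounds for Hankel functions, after decreasing $c$,
\begin{equation}\label{eq:Gdecay}
|\partial_x^\beta\partial_y^{\beta'}G(x^n,y)|\le Ce^{-ck|n|},\qquad|\beta|,|\beta'|\le1 .
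\end{equation}
So the series $\sum_n(-1)^{n_1+\dots+n_d}U(x^n)$ converges in $W^{1,\infty}(B_L)$. Its terms cancel in pairs on $\partial B_L$. Those with $n\ne0$ solve the homogeneous equation in $B_L$, because the coefficients are invariant under the reflections. By uniqueness in Theorem \ref{thm:trunc}, the sum is $P^{-1}g$.

It follows that on $B_l\times B_l$ the operator $P^{-1}-R_0$ has the kernel $\sum_{n\ne0}(-1)^{n_1+\dots+n_d}G(x^n,y)$. Extension by reflection and a cutoff give $|\int g\varphi\dd y|\le C\norm g_{-1}\enorm\varphi_{B_l}$ for $\varphi\in H^1(B_l)$. The lemma now follows from \eqref{eq:Gdecay}, on decreasing $c$ once more to absorb the powers of $k$.
\end{proof}

\end{document}
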